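\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\newtheorem{construction}[defn]{Construction}
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{problem}[defn]{Problem}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\JM}{JM}
\DeclareMathOperator{\At}{At}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{Finite semirings that admit a secure\\ Diffie--Hellman key exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Finite simple semirings have been proposed as a platform for a
  Diffie--Hellman key exchange by commuting matrices.  We show that such an
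  exchange can be secure under the learning with errors assumption, but only
  over semirings that are not simple.  The deciding invariant is the additive
  index, the least $t$ such that $tx$ lies in an additive subgroup for every
  element $x$.  Over simple semirings, and over semirings of index~$1$, every
  exchange is broken in polynomial time.  For index $t$ an exchange of size
  $N$ is broken in time $2^{O(t\log^2N)}$.  Conversely, we construct
  commutative semirings, given by their tables, and abelian semigroups of
  matrices over them for which the exchange is secure.  Under the exponential
  form of the assumption, index~$2$ already suffices, and the attack is
  optimal up to logarithmic factors in the exponent.  In our constructions the
  second key is chosen after the first message has arrived.
\end{abstract}


\section{Introduction}

The structure of finite simple semirings was investigated by Monico
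\cite{monico}, by Zumbr\"agel \cite{zum}, and by Kendziorra and Zumbr\"agel
\cite{kz}.  Much of the interest in these semirings comes from a proposal of
Maze, Monico and Rosenthal \cite{mmr}.  An abelian semigroup of matrices over a
finite semiring acts on vectors, and this action can replace exponentiation in
the Diffie--Hellman protocol.  Over a field the resulting protocol falls to
linear algebra \cite[Section~3]{mmr}.  Other semirings were expected to do
better, and simple ones were preferred because they allow no Pohlig--Hellman
reduction to a quotient.

In this work we ask which finite semirings can make such a protocol secure, and
how secure it can be.  The necessary definitions come first.

\begin{defn}
  A \emph{semiring} $(R,+,\cdot)$ consists of a commutative semigroup $(R,+)$
  and a semigroup $(R,\cdot)$ satisfying both distributive laws.  It is
  \emph{simple} if it has no congruences other than equality and $R\times R$.
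  The \emph{index} of a finite commutative semigroup is the least $t\ge1$ such
  that for every element $x$ there is $e\ge1$ with $(t+e)x=tx$.  The index of a
  finite semiring is that of $(R,+)$.
\end{defn}

Finite rings and additively idempotent semirings have index $1$.  The semiring
$\N_t=\{0,1,\dots,t\}$, obtained from $\N$ by identifying all numbers $\ge t$,
has index $t$.

\begin{defn}\label{def_exchange}
  A \emph{linear key exchange} consists of three randomized algorithms,
  depending on a security parameter $d$.
  \begin{enumerate}
  \item The set-up publishes the tables of a finite semiring $R$, a vector
    $v\in R^n$, and a description of an abelian subsemigroup $G$ of
    $(\Mat_n(R),\cdot)$.
  \item Alice chooses $P\in G$ and sends $Pv$.
  \item Bob, who may look at $Pv$, chooses $Q\in G$ and sends $Qv$.
  \end{enumerate}
  The \emph{shared key} is $PQv=QPv$.  The \emph{transcript} consists of the
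  published data and the two messages.  The exchange has \emph{size} $N=N(d)$
  if $N$ bounds $d$, $n$, $|R|$ and the running times of the three algorithms.
\end{defn}

This is Protocol~2.1 of \cite{mmr} for the action of matrices on vectors.  The
semiring may grow with $d$, but it has to be written down.  Without this
requirement the classical protocol in a large cyclic group would already be a
linear action \cite[Section~4]{mmr}.

\begin{defn}
  An exchange is \emph{broken in time $T$} if an algorithm with running time
  $T$ computes the shared key from the transcript with probability at least
  $9/10$.  It is \emph{$T$-secure} if there is a bit, computable from the
  shared key in time polynomial in $N$, which every algorithm with running time
  $T$ guesses from the transcript with probability less than $1/2+1/T$ for all
  large $d$.  It is \emph{secure} if it is $T$-secure for every polynomial $T$
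  in $N$.
\end{defn}

We will use the following form of the main theorem of \cite{monico}.

\begin{theorem}\label{thm_monico}
  A finite simple semiring $R$ has at most two elements, or is a ring, or
  satisfies $|R+R|=1$, or is additively idempotent.
\end{theorem}

In the last case, if $|R|>2$, then $R$ is a subsemiring of the semiring
$\JM(L)$ of join-morphisms of a finite semilattice $L$ \cite[Section~2.1]{kz}.

The earlier results on security that we know of are attacks.  Otero S\'anchez
and L\'opez Ramos \cite{ol} broke the two-sided protocol of
\cite[Section~5]{mmr} over simple semirings.  In that protocol the keys are
polynomials in two public matrices, and the attack, as presented in \cite{ocl},
solves a linear system with one unknown for each pair of exponents up to the
degree bound.  This leaves open what happens for other semigroups and for
semirings that are not simple.  We know of no linear key exchange that has been
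proved secure under a standard assumption.

Our positive results rest on the learning with errors problem.  Let $q$ be the
least prime above $d^3$, and let $\chi$ be the distribution of the integer
nearest to a normal variable with mean $0$ and variance $d$.

\begin{defn}
  The problem \emph{LWE} is to distinguish independent samples
  $(a,\langle a,s\rangle+\eta)$ from uniform samples in $\Z_q^d\times\Z_q$.
  Here $s\in\Z_q^d$ is uniform and chosen once, while $a\in\Z_q^d$ is uniform
  and $\eta$ has distribution $\chi$ in each sample.  LWE is \emph{$T$-hard} if
  every algorithm with running time $T$ has advantage less than $1/T$ for all
  large $d$.  The \emph{LWE assumption} says that this holds for every
  polynomial $T$ in $d$.  The \emph{exponential LWE assumption} says that it
  holds for $T=2^{cd}$ and some $c>0$.
\end{defn}

Regev \cite{regev} proved that an efficient algorithm for LWE with these
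parameters yields an efficient quantum algorithm approximating the shortest
independent vectors problem, in every lattice of dimension $d$, within a
polynomial factor.  No algorithm for LWE with running time $2^{o(d)}$ is known.

We distinguish the cases where the semirings of an exchange
\begin{enumerate}
\item are simple, or have index $1$,
\item have index at most $t$ for a fixed $t\ge2$,
\item have unbounded index.
\end{enumerate}
In Case~1 every exchange is broken in polynomial time.  In Case~2 every exchange
is broken in time $N^{O(\log N)}$, and under the exponential LWE assumption
there is one that is $N^{\Omega(\log N/\log\log N)}$-secure.  In Case~3 there is
an exchange of size polynomial in $d$ that is secure under the LWE assumption.
Thus the general proposal of \cite{mmr} can be realized, but not with simple
semirings.  These results are asymptotic, and we make no claim of practicality.
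Our secure semigroups also differ from the particular ones suggested in
\cite{mmr}.

Several ideas are taken from elsewhere.  The constructions realize the dual form
\cite{gpv} of Regev's encryption scheme inside a semiring.  Selecting few
samples out of many, under a strong hardness assumption, follows Yu and Zhang
\cite{yz}.  The attack learns Alice's key derivation from examples, in the
spirit of Kearns and Valiant \cite{kv}.  In Case~1 it is close to the linear
decomposition attack \cite{mr}, for which see also \cite{cz}, and to the
algorithm of \cite{hsw} for learning lattices.

The paper is organized as follows.  Section~\ref{sec_monoids} studies finite
commutative monoids and derives the attack.  Section~\ref{sec_rounding}
constructs the secure exchanges.  Section~\ref{sec_words} refines the
construction so that Bob's key is a word in public matrices.
Section~\ref{sec_main} collects the main results.  Section~\ref{sec_remaining}
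describes what is left open, and Section~\ref{sec_examples} gives examples.
Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$.


\section{Commutative monoids}\label{sec_monoids}

Throughout this section $(M,+)$ is a finite commutative monoid with $m$ elements
and index $t$.  Its idempotents are ordered by $f\le f'$ iff $f+f'=f'$.

\subsection{The depth of a monoid}

\begin{defn}
  For an idempotent $f$ let $I_f$ be the union of the ideals $M+f'$ over all
  idempotents $f'>f$.  Let
  \[
    M_f:=\bigl((M+f)\setminus I_f\bigr)\cup\{\infty\},
  \]
  where $\infty$ is a new absorbing element and sums that fall into $I_f$ are
  replaced by $\infty$.  Let $\pi_f:M\to M_f$ send $x$ to $x+f$ if
  $x+f\notin I_f$, and to $\infty$ otherwise.
\end{defn}

Since $f\notin I_f$, the set $M_f$ is a monoid with neutral element $f$, and
$\pi_f$ is a homomorphism.  The next lemma is Ponizovsky's decomposition (see
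\cite{grillet}).  We include the short proof.

\begin{lemma}\label{lem_separate}
  Every non-unit $x$ of $M_f$ satisfies $tx=\infty$, and the maps $\pi_f$
  separate the elements of $M$.
\end{lemma}

\begin{proof}
  Let $x\in(M+f)\setminus I_f$.  The multiples $tx,(t+1)x,\dots$ form a subgroup
  of $M$, whose neutral element $f'$ satisfies $f'\ge f$.  If $f'=f$, then $x$
  is a unit of $M_f$.  Otherwise $tx=tx+f'\in I_f$.

  Let $a\ne b$, and choose $f$ maximal with $a+f\ne b+f$.  Suppose that
  $\pi_f(a)=\pi_f(b)$.  Then $a+f$ and $b+f$ lie in $I_f$, so there are
  idempotents $f_1,f_2>f$ with $a+f=a+f_1$ and $b+f=b+f_2$.  By maximality,
  \[
    a+f=a+f_1=b+f_1=b+f+f_1=b+f_1+f_2,
  \]
  and in the same way $b+f=a+f_1+f_2$.  The right-hand sides are equal, again by
  maximality, which is a contradiction.
\end{proof}

\begin{defn}
  The \emph{depth} $h(M)$ is the largest $h\ge0$ such that, in some $M_f$, a sum
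  of $h$ non-units is different from $\infty$.  Summands may be repeated.
\end{defn}

The exchange argument in the following proof goes back to \cite{es}.

\begin{lemma}\label{lem_depth}
  We have $h(M)\le(t-1)\log m$.
\end{lemma}

\begin{proof}
  Let $x\ne\infty$ be a sum of $h(M)$ non-units of $M_f$.  Among all such
  representations of $x$, choose the one whose vector of multiplicities is
  lexicographically greatest.  Let $S$ be the set of summands that occur.

  Suppose that $2^{|S|}>m$.  No subset of $S$ has sum $\infty$, so two different
  subsets $S_1,S_2$ have the same sum.  We may therefore replace $S_1$ by $S_2$
  in the representation, and we may also replace $S_2$ by $S_1$.  As no
  representation has more than $h(M)$ summands, $|S_1|=|S_2|$.  Then one of the
  two replacements gives a lexicographically greater vector, a contradiction.
  Hence $|S|\le\log m$.  By Lemma~\ref{lem_separate} each multiplicity is at
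  most $t-1$.
\end{proof}

For a semiring $R$ let $R^0$ arise by adjoining a new element that is additively
neutral and multiplicatively absorbing.  This does not change the index.

\begin{lemma}\label{lem_simple}
  If $R$ is a finite simple semiring, then $h(R^0,+)\le1$.
\end{lemma}

\begin{proof}
  A commutative semigroup with at most two elements has index $1$ or constant
  addition.  So by Theorem~\ref{thm_monico}, either $R$ has index $1$ or
  $R+R=\{z\}$ for some $z$.  In the first case the depth is $0$ by
  Lemma~\ref{lem_depth}.  In the second case $M=R^0$ has only the idempotents
  $0$ and $z$.  Any two non-units of $M_0$ have sum $\infty$, and $\infty$ is
  the only non-unit of $M_z$.
\end{proof}

\subsection{Predicting homomorphisms}

Fix integers $n\ge1$ and $h\ge h(M)$, and put $e:=(m+1)!$.  We call the elements
of $[n]\times M$ \emph{atoms}, and for $w\in M^n$ we write
$\At(w):=\{(j,w_j)\mid j\in[n]\}$.  Let $\mathcal S$ be the set of all sets of at
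most $h+1$ atoms, so that $|\mathcal S|\le(nm+1)^{h+1}$.  Define
\[
  \Phi:M^n\to\Z_e^{\mathcal S},\qquad
  \Phi(w)_\sigma:=\begin{cases}1&\text{if }\sigma\subseteq\At(w),\\
    0&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{prop_span}
  Let $\psi:M^n\to M_f$ be a monoid homomorphism and let
  $\kappa\in M_f\setminus\{\infty\}$.  Suppose that $\psi(w^{(i)})=\kappa$ for
  all $i$, and that $\Phi(w)=\sum_i\lambda_i\Phi(w^{(i)})$ with
  $\lambda_i\in\Z_e$.  Then $\psi(w)=\kappa$.
\end{proposition}

\begin{proof}
  The \emph{value} of an atom $(j,x)$ is the image under $\psi$ of the vector
  with entry $x$ at $j$ and $0$ elsewhere.  Thus $\psi(w')$ is the sum of the
  values of the atoms in $\At(w')$.  Call an atom \emph{singular} if its value
  is a non-unit, and let $Z(w')$ be the set of singular atoms in $\At(w')$.

  Since $\kappa\ne\infty$, we have $|Z(w^{(i)})|\le h$ for all $i$.  Hence every
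  $\Phi(w^{(i)})$ vanishes at each set of $h+1$ singular atoms.  So does
  $\Phi(w)$, and therefore $\sigma:=Z(w)$ has at most $h$ elements.

  Let $\tau$ range over the sets of at most $h$ singular atoms that contain
  $\sigma$, and let $\omega$ be a non-singular atom.  For every $w'$ with
  $|Z(w')|\le h$, inclusion and exclusion give
  \begin{align*}
    \sum_\tau(-1)^{|\tau\setminus\sigma|}\,\Phi(w')_\tau
      &=[\,Z(w')=\sigma\,],\\
    \sum_\tau(-1)^{|\tau\setminus\sigma|}\,\Phi(w')_{\tau\cup\{\omega\}}
      &=[\,Z(w')=\sigma\,]\cdot[\,\omega\in\At(w')\,],
  \end{align*}
  where a bracket is $1$ if its content is true and $0$ otherwise.  The
  left-hand sides are linear in $\Phi(w')$.  With
  $H:=\{i\mid Z(w^{(i)})=\sigma\}$ we obtain, in $\Z_e$,
  \begin{equation}\label{eq_affine}
    \sum_{i\in H}\lambda_i=1,\qquad
    \sum_{i\in H}\lambda_i\,[\,\omega\in\At(w^{(i)})\,]=[\,\omega\in\At(w)\,].
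  \end{equation}

  Let $U$ be the group of units of $M_f$.  Its exponent divides $e$.  Let
  $g(w')\in U$ be the sum of the values of the non-singular atoms of $w'$, and
  let $x$ be the sum of the values of the atoms in $\sigma$.  By
  \eqref{eq_affine}, $g(w)=\sum_{i\in H}\lambda_i\,g(w^{(i)})$.  The set
  $\{g\in U\mid x+g=\kappa\}$ contains $g(w^{(i)})$ for all $i\in H$, and it is
  a coset of the stabilizer of $x$.  As the coefficients have sum $1$, it also
  contains $g(w)$.  Hence $\psi(w)=x+g(w)=\kappa$.
\end{proof}

\begin{proposition}\label{prop_predict}
  Let $\varphi:M^n\to M^n$ be a monoid homomorphism, and let
  $w^{(0)},\dots,w^{(p)}$ be independent and identically distributed in $M^n$.
  There is an algorithm, independent of $\varphi$ and of the distribution, which
  receives the table of $M$, the number $h$, the vector $w^{(0)}$ and the pairs
  $(w^{(i)},\varphi(w^{(i)}))$ for $i\in[p]$, and outputs $\varphi(w^{(0)})$
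  except with probability at most
  \[
    2nm^4(nm+1)^{h+1}/(p+1).
  \]
  Its running time is polynomial in $p$ and $(nm+1)^{h+1}$.
\end{proposition}

\begin{proof}
  For $j\in[n]$ and an idempotent $f$ put $\psi(w):=\pi_f(\varphi(w)_j)$.  For
  each $\kappa\in M_f\setminus\{\infty\}$ the algorithm tests whether
  $\Phi(w^{(0)})$ lies in the subgroup generated by those $\Phi(w^{(i)})$,
  $i\in[p]$, with $\psi(w^{(i)})=\kappa$.  If so, it predicts
  $\psi(w^{(0)})=\kappa$.  If no test succeeds, it predicts $\infty$.  Since
  $\log e\le2m^2$, the tests take polynomial time \cite{kb}.  By
  Lemma~\ref{lem_separate}, correct predictions for all $j$ and $f$ determine
  $\varphi(w^{(0)})$.

  Call $i\in\{0,\dots,p\}$ \emph{exceptional} for $(j,f,\kappa)$ if
  $\psi(w^{(i)})=\kappa$ and $\Phi(w^{(i)})$ is not in the subgroup generated by
  the $\Phi(w^{(i')})$ with $i'\ne i$ and $\psi(w^{(i')})=\kappa$.  By
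  Proposition~\ref{prop_span}, the algorithm errs only if $0$ is exceptional for
  some triple.  Adding the exceptional vectors one at a time gives a strictly
  increasing chain of subgroups of $\Z_e^{\mathcal S}$.  So each triple has at
  most $|\mathcal S|\log e$ exceptional indices.  There are at most $nm^2$
  triples, and by symmetry all $p+1$ indices are equally likely to be
  exceptional.  The bound follows.
\end{proof}

\begin{proposition}\label{prop_attack}
  A linear key exchange of size $N$ whose semirings satisfy $h(R^0,+)\le h$ is
  broken in time $N^{O(h+1)}$.
\end{proposition}

\begin{proof}
  Condition on the set-up and on Alice's choice $P$.  The map
  $\varphi(w):=Pw$ is an endomorphism of the monoid $(R^0)^n$.  The attacker
  runs Bob's algorithm $p$ times on the public data and $Pv$.  Each run gives a
  matrix $Q_i$, and hence the pair
  \[
    \bigl(Q_iv,\;Q_i(Pv)\bigr)=\bigl(Q_iv,\;\varphi(Q_iv)\bigr).
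  \]
  Bob's actual message $Qv$ and the vectors $Q_iv$ are independent and
  identically distributed.  Proposition~\ref{prop_predict}, with a suitable
  $p=N^{O(h+1)}$, yields $\varphi(Qv)=PQv$ with probability at least $9/10$.
\end{proof}

\begin{remark}\label{rem_twosided}
  The proof uses only that Alice derives the key by an additive map.  It
  therefore applies also to matrices acting on a power of a finite semimodule
  given by its tables, and to the two-sided action of \cite[Section~5]{mmr}.
\end{remark}


\section{Semirings that round}\label{sec_rounding}

In this section we go in the other direction and construct secure exchanges.
Rounding is not compatible with addition in $\Z_q$.  It becomes compatible once
we count the summands and round only when the count is full.

Let $d\ge32$ and $2\le t\le d$, where $t$ is computable from $d$ in polynomial
time.  Put $\Delta:=\lfloor q/2\rfloor$.  Let $r\ge2$ be the least integer for
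which
\[
  K:=r(t-1),\qquad k:=K-1,\qquad \ell:=t^r
\]
satisfy $\ell^k\ge(4q)^d$.  We have $k\ge rt/4$, and $\log(4q)\le4\log d$ because
$q\le2d^3$.  It follows that
\begin{equation}\label{eq_r}
  r\le2+4\sqrt{\frac{d\log d}{t\log t}}.
\end{equation}
Since $t/\log t\le d/\log d$, this gives $K\le6d$, and hence $2Kd<\Delta$.  So the
intervals $[-Kd,Kd]$ and $\Delta+[-Kd,Kd]$ are disjoint in $\Z_q$.  Moreover
$\ell=2^{o(d)}$, and $\ell\le d^6$ if $t=d$.

\subsection{The hidden bit}

Let $I:=\{0\}\cup([k]\times[\ell])$.  The set-up chooses independent uniform
vectors $A_i\in\Z_q^d$ for $i\in I\setminus\{0\}$ and publishes them.  It makes no
other random choice, so it has no trapdoor.

\emph{Alice's data} are a vector $y\in[\ell]^k$.  We write
\[
  J(y):=\{0\}\cup\{(1,y_1),\dots,(k,y_k)\},\qquad
  a(y):=\sum_{i\in J(y)\setminus\{0\}}A_i .
\]
\emph{Bob's data} are a tuple $\beta=(b,s,\eta,m)$ with $b,s\in\Z_q^d$, an integer
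vector $\eta\in[-d,d]^I$, and a bit $m$.  We write
\[
  c_0:=-\langle b,s\rangle+\eta_0+m\Delta,\qquad
  c_i:=\langle A_i,s\rangle+\eta_i\quad(i\ne0).
\]
As $|J(y)|=K$, we have
\begin{equation}\label{eq_sum}
  b=a(y)\quad\Longrightarrow\quad
  \sum_{i\in J(y)}c_i\in m\Delta+[-Kd,Kd].
\end{equation}

In a run of the protocol $y$, $s$ and $m$ are uniform, and $b=a(y)$.  The
$\eta_i$ are drawn independently from an efficiently samplable distribution on
$[-d,d]$ within statistical distance $2^{-d/2}$ of $\chi$.  Such a distribution
exists because $\chi$ has mass at most $2\exp(-d/2)$ outside $[-d,d]$.

The following is the usual security argument for the scheme of \cite{gpv}.

\begin{lemma}\label{lem_lwe}
  Suppose that an algorithm with running time $T\le2^{d/4}$ guesses $m$ from
  $(A,a(y),c)$ with probability at least $1/2+1/T$.  If $d$ is large, then LWE
  can be solved in time $T+(d\ell)^{O(1)}$ with advantage at least $1/(2T)$.
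\end{lemma}

\begin{proof}
  For $y\ne y'$ the difference $a(y)-a(y')$ is uniform in $\Z_q^d$.  By the
  leftover hash lemma \cite{hill}, the pair $(A,a(y))$ is therefore within
  statistical distance $\frac12\sqrt{q^d/\ell^k}\le2^{-d}$ of uniform.

  Given samples $(A_i,z_i)$ for $i\in I$, choose a bit $m$.  Run the algorithm on
  $(A_i)_{i\ne0}$, on the vector $-A_0$ in place of $a(y)$, and on
  $c_0:=z_0+m\Delta$ and $c_i:=z_i$ for $i\ne0$.  Accept if it returns $m$.  For
  uniform samples its input is independent of $m$, so we accept with probability
  $1/2$.  For LWE samples its input, jointly with $m$, is within distance
  $2^{-d}+|I|\,2^{-d/2}$ of that in a run of the protocol.  This is at most
  $1/(2T)$ for large $d$, because $|I|=2^{o(d)}$.
\end{proof}

\subsection{The semiring and the matrices}

\begin{lemma}\label{lem_idealization}
  Let $\Gamma$ be a finite commutative monoid satisfying $t\gamma=(t+1)\gamma$.
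  Then $\N_t\times\Gamma$, with componentwise addition and
  \[
    (u,\gamma)(u',\gamma'):=(uu',\,u\gamma'+u'\gamma),
  \]
  is a commutative semiring with zero and one, and its index is $t$.
\end{lemma}

\begin{proof}
  These formulas make $\N\times\Gamma$ a commutative semiring with zero $(0,0)$
  and one $(1,0)$.  Identifying $(u,\gamma)$ with $(u',\gamma)$ whenever
  $u,u'\ge t$ is a congruence, since then $u\gamma'=u'\gamma'$ for all
  $\gamma'$.  The quotient satisfies $tx=(t+1)x$ and contains $\N_t$.
\end{proof}

We denote this semiring by $\N_t\ltimes\Gamma$ and regard $\N_t$ and $\Gamma$ as
subsets of it.

Let $\bar\nu:=(t-1,\dots,t-1)\in\N^r$.  Consider the commutative monoid consisting
of $0$, an absorbing element $\infty$, and the pairs $(\nu,z)$ with
$0\ne\nu\in\N^r$, $\nu\le\bar\nu$ and $z\in\Z_q$.  Pairs are added componentwise,
and the sum is $\infty$ if its first component is not $\le\bar\nu$.  Adding any
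nonzero element to $(\bar\nu,z)$ gives $\infty$.  Hence we obtain a congruence by
forming the two classes
\[
  \kappa_0:=\{(\bar\nu,z)\mid z\in[-Kd,Kd]\},\qquad
  \kappa_1:=\{(\bar\nu,z)\mid z\notin[-Kd,Kd]\}
\]
and leaving all other elements alone.  Let $\Gamma$ be the quotient.  Every
nonzero $\gamma\in\Gamma$ satisfies $t\gamma=\infty$.  So
$R:=\N_t\ltimes\Gamma$ is a commutative semiring of index $t$ with at most
$(t+1)q\ell$ elements.

Write $\bar\nu=\tau_0+\dots+\tau_k$ as a sum of $K$ unit vectors, and put
$\tau_i:=\tau_j$ for $i=(j,j')\in I$.  By \eqref{eq_sum},
\begin{equation}\label{eq_round}
  b=a(y)\quad\Longrightarrow\quad\sum_{i\in J(y)}(\tau_i,c_i)=\kappa_m .
\end{equation}

The matrices have to commute also when $b\ne a(y)$.  For this we let both
products detect the mismatch.  Put $F:=[d]\times\Z_q$, and for $a\in\Z_q^d$ define
vectors $\delta_a,\omega_a\in R^F$ by
\[
  \delta_a(l,\alpha):=\begin{cases}1&\text{if }\alpha=a_l,\\
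    0&\text{otherwise,}\end{cases}\qquad
  \omega_a(l,\alpha):=\begin{cases}0&\text{if }\alpha=a_l,\\
    \infty&\text{otherwise.}\end{cases}
\]
The scalar product $\delta_a\cdot\omega_b$ is $0$ if $a=b$ and $\infty$ otherwise.

\begin{construction}\label{con_main}
  Rows and columns are indexed by the disjoint union of $\{o,*\}$,
  $U:=\{\diamond\}\cup F$ and $W:=I\cup F$, where the two copies of $F$ are kept
  apart.  Let $v$ be the unit vector at $o$.  The matrices $P_y$ and $Q_\beta$
  are zero outside the following parts:
  \begin{align*}
    (P_y)_{U,o}&:=\bigl(1,\ \omega_{a(y)}\bigr), &
    (P_y)_{*,W}&:=\bigl(\mathbf 1_{J(y)},\ \delta_{a(y)}\bigr),\\
    (Q_\beta)_{W,o}&:=\bigl((\tau_i,c_i)_{i\in I},\ \omega_b\bigr), &
    (Q_\beta)_{*,U}&:=\bigl(\kappa_m,\ \delta_b\bigr).
  \end{align*}
  Here $\mathbf 1_{J(y)}\in R^I$ is the indicator vector of $J(y)$.  Let $G$ be
  the semigroup generated by all $P_y$ and all $Q_\beta$.  Alice uses $P_y$.  Bob
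  reads $a(y)$ off her message and uses $Q_\beta$ with $b=a(y)$.
\end{construction}

\begin{proposition}\label{prop_main}
  Construction~\ref{con_main} is a linear key exchange of size $(d\ell)^{O(1)}$.
  Its transcript can be computed from $(A,a(y),c)$ in time $(d\ell)^{O(1)}$, and
  the shared key has the entry $\kappa_m$ at $*$.
\end{proposition}

\begin{proof}
  The nonzero columns of $P_y$ lie in $\{o\}\cup W$ and its nonzero rows in
  $U\cup\{*\}$.  Hence $P_yP_{y'}=0$, and likewise $Q_\beta Q_{\beta'}=0$.  The
  products $P_yQ_\beta$ and $Q_\beta P_y$ vanish outside the position $(*,o)$,
  where their entries are
  \[
    \sum_{i\in J(y)}(\tau_i,c_i)+\delta_{a(y)}\cdot\omega_b
    \qquad\text{and}\qquad
    \kappa_m+\delta_b\cdot\omega_{a(y)}.
  \]
  If $b\ne a(y)$, both are $\infty$.  If $b=a(y)$, both are $\kappa_m$ by
  \eqref{eq_round}.  Thus all generators commute, and $G$ is abelian.  The
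  messages are the columns $(P_y)_{U,o}$ and $(Q_\beta)_{W,o}$, which depend only
  on $a(y)$ and $c$.  Finally, $|R|$, $|U|$ and $|W|$ are polynomial in $d\ell$.
\end{proof}


\section{Keys that are words in public matrices}\label{sec_words}

The semigroup in Construction~\ref{con_main} is given by exponentially many
generators.  In this section Bob's key becomes a word in polynomially many public
matrices, and Alice's key commutes with each of them.  Keys taken from
centralizers occur in \cite{su}.  Over a field such an exchange is broken by
solving linear equations for a matrix in the centralizer, as in \cite{tsaban}.

We keep the notation of Section~\ref{sec_rounding} and take $t=d$, so that $|I|$ is
polynomial in $d$.  Put $D:=Kd+1$.  We need a monoid in which the noise can be
absorbed one term at a time.

Consider the triples $(\mu,\nu,z)$ with integers $0\le\mu\le D$ and $0\le\nu\le K$,
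and with $z\in\Z_q$, where we require $z\in[-\nu d,\nu d]$ if $\mu=0$.  Adjoin an
absorbing element $\infty$.  Triples are added componentwise, and the sum is
$\infty$ if $\mu$ exceeds $D$ or $\nu$ exceeds $K$.  This is a commutative monoid.
For $j\in\{0,1\}$ and $0\le\nu\le K$ form the class
\[
  \kappa_{j,\nu}:=\{(D,\nu,z)\mid z\in j\Delta+[-\nu d,\nu d]\}.
\]
These classes are disjoint.  Adding $(\mu',\nu',z')$ maps $\kappa_{j,\nu}$ to
$\infty$ if $\mu'>0$ or $\nu+\nu'>K$, and into $\kappa_{j,\nu+\nu'}$ otherwise.  So
they define a congruence.  In the quotient $\Gamma'$ we have
\begin{equation}\label{eq_absorb}
  \kappa_{j,\nu-1}+(0,1,\eta)=\kappa_{j,\nu}\qquad
  (1\le\nu\le K,\ \eta\in[-d,d]).
\end{equation}
Every nonzero $\gamma\in\Gamma'$ satisfies $(D+1)\gamma=\infty$.  Let
$R':=\N_{D+1}\ltimes\Gamma'$.  Its order is polynomial in $d$.

Let $X:=\{o_0,o_1\}\cup I\cup F$ and $Y:=\{\diamond,*\}\cup F$, and write $\be_x$
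for unit vectors.  We describe a sequence of $L:=|I|+d+2$ \emph{steps}.  Each step
offers some \emph{choices}, and each choice gives an $X\times X$ matrix $B$ and a
$Y\times Y$ matrix $C$ over $R'$.  They fix all unit vectors not mentioned below,
and $j$ ranges over $\{0,1\}$.
\begin{itemize}
\item[(S1)] One step, with a choice $m\in\{0,1\}$:
  \[
    B\be_{o_j}=\be_{o_m},\qquad C\be_\diamond=\be_\diamond+\kappa_{m,K}\,\be_* .
  \]
\item[(S2)] One step for each $i\in I$, with a choice $\eta_i\in[-d,d]$:
  \[
    B\be_{o_j}=\be_{o_j}+(0,1,\eta_i)\,\be_i .
  \]
\item[(S3)] One step for each $l=1,\dots,d$, with a choice
  $(\sigma,\alpha)\in\Z_q^2$:
  \begin{align*}
    B\be_{o_j}&=\be_{o_j}+(1,0,-\alpha\sigma)\,\be_0
      +\sum_{i\in I\setminus\{0\}}(1,0,A_{il}\sigma)\,\be_i
      +\sum_{\alpha'\ne\alpha}\infty\,\be_{(l,\alpha')},\\
    C\be_{(l,\alpha)}&=\be_{(l,\alpha)}+\be_* .
  \end{align*}
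\item[(S4)] One step, with a single choice:
  \[
    B\be_{o_j}=\be_{o_0}+(1,0,j\Delta)\,\be_0 .
  \]
\end{itemize}

Now fix $y$ and put $a:=a(y)$.  For $0\le p\le L$ and $j\in\{0,1\}$ define
$\rho_{p,j}\in\Gamma'$ as follows.
\begin{itemize}
\item For $p=0$ and $p=L$ let $\rho_{p,j}:=0$.
\item If step $p$ is of type (S1) or (S2), let $\rho_{p,j}:=\kappa_{j,\nu}$, where
  $\nu$ counts the $i\in J(y)$ whose step (S2) comes after step $p$.
\item If step $p$ is the step (S3) for $l$, let $\rho_{p,j}:=(D-lK,0,j\Delta)$.
\end{itemize}
Put $f:=\be_\diamond+\sum_{x\in F}\omega_a(x)\,\be_x\in R'^{\,Y}$.  Define
$Y\times X$ matrices $P^{(p)}$ by
\[
  P^{(p)}\be_{o_j}=f+\rho_{p,j}\,\be_*,\qquad
  P^{(p)}\be_i=\mathbf 1_{J(y)}(i)\,\be_*,\qquad
  P^{(p)}\be_x=\delta_a(x)\,\be_*
\]
for $i\in I$ and $x\in F$.

\begin{lemma}\label{lem_ladder}
  For every choice in step $p$ we have $P^{(p)}B=CP^{(p-1)}$.
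\end{lemma}

\begin{proof}
  The two sides agree on $\be_x$ for $x\in I\cup F$, because $B$ fixes $\be_x$ and
  $C$ fixes $\be_*$.  Applied to $\be_{o_j}$, each side gives $f$ plus a multiple
  of $\be_*$.  We compare the two coefficients.

  In (S1) both are $\kappa_{m,K}$.

  In (S2) with $i\notin J(y)$ they are $\rho_{p,j}$ and $\rho_{p-1,j}$, which are
  equal.  With $i\in J(y)$ they are $\rho_{p,j}+(0,1,\eta_i)$ and $\rho_{p-1,j}$,
  which are equal by \eqref{eq_absorb}.

  In (S3) they are
  \[
    \rho_{p,j}+\bigl(K,0,(a_l-\alpha)\sigma\bigr)+\omega_a(l,\alpha)
    \qquad\text{and}\qquad
    \rho_{p-1,j}+\omega_a(l,\alpha).
  \]
  If $\alpha\ne a_l$, both are $\infty$.  If $\alpha=a_l$, both are
  $(D-(l-1)K,0,j\Delta)$.  For $l=1$ this uses $\kappa_{j,0}=(D,0,j\Delta)$.

  In (S4) both are $(1,0,j\Delta)$, because $0\in J(y)$ and $D-dK=1$.
\end{proof}

\begin{construction}\label{con_words}
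  Take one copy of the disjoint union of $X$ and $Y$ for each \emph{level}
  $0,\dots,L$, and index the matrices by all these copies.  For each choice in
  step $p$ there is a \emph{public matrix}.  It maps level $p-1$ to level $p$ by
  $B$ on $X$ and by $C$ on $Y$, and it annihilates the other levels.

  Let $Q_\beta$ be the product of $L$ public matrices, one for each step and
  applied in the order of the steps, with the choices $m$, $\eta_i$ and
  $(s_l,b_l)$.  Let $P_y$ map $X$ to $Y$ by $P^{(p)}$ within each level $p$, and
  let it annihilate all copies of $Y$.  Let $v$ be the unit vector at $o_0$ on
  level $0$.  The semigroup $G$ and the choices of Alice and Bob are defined as in
  Construction~\ref{con_main}.
\end{construction}

\begin{proposition}\label{prop_words}
  Construction~\ref{con_words} is a linear key exchange of size polynomial in
  $d$.  There are polynomially many public matrices, and every $P_y$ commutes with
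  each of them.  The transcript can be computed from $(A,a(y),c)$ in polynomial
  time, and the shared key determines $m$.
\end{proposition}

\begin{proof}
  There are $3+(2d+1)|I|+dq^2$ public matrices.  By Lemma~\ref{lem_ladder} they
  commute with $P_y$, and hence so does every $Q_\beta$.  We have $P_yP_{y'}=0$.
  Also $Q_\beta Q_{\beta'}=0$, since these matrices map level $0$ to level $L$ and
  annihilate all other levels.  Thus $G$ is abelian.

  Alice's message is $f$ on level $0$, which depends only on $a(y)$ and determines
  it.  Bob's message is
  \[
    \be_{o_0}+(d+1,1,c_0)\,\be_0+\sum_{i\in I\setminus\{0\}}(d,1,c_i)\,\be_i
    +\sum_{x\in F}\omega_b(x)\,\be_x
  \]
  on level $L$.  For $b=a(y)$ the entry of the shared key at $*$ on level $L$ is
  therefore $(D,K,\sum_{i\in J(y)}c_i)$, which is $\kappa_{m,K}$ by
  \eqref{eq_sum}.
\end{proof}


\section{Main results}\label{sec_main}

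We now put the preceding sections together.  The first two theorems are
unconditional and hold for arbitrary semigroups and key distributions.

\begin{theorem}\label{main_simple}
  Every linear key exchange over finite simple semirings is broken in polynomial
  time.  For a subsemiring $R$ of $\JM(L)$ this remains true if the set-up
  publishes only the semilattice $L$, the elements of $R$ are written as tables of
  values, and the size bounds $|L|$ instead of $|R|$.
\end{theorem}

\begin{proof}
  The first statement follows from Lemma~\ref{lem_simple} and
  Proposition~\ref{prop_attack}.  For the second, regard $w\in R^n$ as the vector
  of all values $w_j(x)$ with $x\in L$.  Let $L^0$ be $L$ with a new least element,
  which the maps in $R$ are taken to fix.  The formula
  $(Pw)_i(x)=\bigvee_jP_{ij}(w_j(x))$ extends $P$ to an endomorphism of
  $(L^0)^{n|L|}$.  Since $L^0$ has depth $0$, the proof of
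  Proposition~\ref{prop_attack} applies with $M=L^0$ and $h=0$.
\end{proof}

Lemma~\ref{lem_depth} and Proposition~\ref{prop_attack} give the next result.

\begin{theorem}\label{main_attack}
  Every linear key exchange of size $N$ over semirings of index at most $t$ is
  broken in time $N^{O(1+(t-1)\log N)}$.
\end{theorem}

The central result follows from Proposition~\ref{prop_words} and
Lemma~\ref{lem_lwe}.

\begin{theorem}\label{main_secure}
  There is a linear key exchange over finite commutative semirings with zero and
  one, of size polynomial in $d$, which is secure under the LWE assumption.  In
  this exchange Bob's key is a word in polynomially many public matrices, and
  Alice's key commutes with each of them.
\end{theorem}

The reduction in Lemma~\ref{lem_lwe} runs the attacker only once.  So the
exchange is secure against quantum attackers if LWE is hard for them.  Longer keys
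are obtained by running independent copies in diagonal blocks.

The attack of Theorem~\ref{main_attack} takes time $2^{O(x)}$ with $x=t\log^2N$.
This is nearly optimal.

\begin{theorem}\label{main_tight}
  Suppose that the exponential LWE assumption holds, and let $2\le t\le d$ be
  computable from $d$ in polynomial time.  Then there is a linear key exchange
  over commutative semirings of index $t$ which is
  $2^{\Omega(x/\log^2x)}$-secure, where $N$ is its size and $x=t\log^2N$.  For
  $t=2$ it is $N^{\Omega(\log N/\log\log N)}$-secure.
\end{theorem}

\begin{proof}
  Use Construction~\ref{con_main}, with $N=(d\ell)^{c}$ for a suitable constant
  $c\ge1$.  Since $N=2^{o(d)}$, Proposition~\ref{prop_main} and
  Lemma~\ref{lem_lwe} show that the exchange is $2^{\Omega(d)}$-secure.  By
  \eqref{eq_r},
  \[
    \log N=O\Bigl(\log d+\sqrt{d\log d\,\log t\,/\,t}\,\Bigr),
  \]
  so $x=O(d\log d\,\log t+t\log^2d)=O(d\log^2d)$.  On the other hand
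  $k\le rt\le t\log\ell$, so $x\ge k\log\ell\ge d$.  Hence $x/\log^2x=O(d)$.  For
  $t=2$ we have $d/2\le\log^2N=O(d\log d)$, and therefore
  $\log^2N/\log\log N=O(d)$.
\end{proof}

The results can be summarized as a classification by additive structure.

\begin{theorem}\label{main_classification}
  Let $\mathcal V$ be a class of finite commutative monoids closed under finite
  products, submonoids and homomorphic images.  Consider the linear key exchanges
  over semirings $R$ with $(R,+)\in\mathcal V$.
  \begin{enumerate}
  \item If all members of $\mathcal V$ have index $1$, then every such exchange is
    broken in polynomial time.
  \item If the index is bounded on $\mathcal V$ but not always $1$, then every
    such exchange is broken in time $N^{O(\log N)}$.  Under the exponential LWE
    assumption one of them is $N^{\Omega(\log N/\log\log N)}$-secure.
  \item If the index is unbounded on $\mathcal V$, then one of them is secure
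    under the LWE assumption, and is $2^{N^{\Omega(1)}}$-secure under the
    exponential LWE assumption.
  \end{enumerate}
  In particular, under the exponential LWE assumption, $\mathcal V$ admits a
  secure exchange iff some member of $\mathcal V$ is not a union of groups.
\end{theorem}

\begin{proof}
  The attacks are given by Theorem~\ref{main_attack}.  Suppose that a member of
  $\mathcal V$ has index at least $t\ge2$.  Then it has an element $z$ for which
  each of $0,z,\dots,(t-1)z$ differs from all later multiples of $z$.  The
  submonoid generated by $z$ maps onto $(\N_t,+)$.  Every finite commutative
  monoid satisfying $tz=(t+1)z$ is an image of a power of $(\N_t,+)$, and so lies
  in $\mathcal V$.  In the second case $\mathcal V$ therefore contains the
  additive monoids of Theorem~\ref{main_tight} for $t=2$.  In the third case it
  contains those of Construction~\ref{con_words}.  That exchange has size
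  polynomial in $d$, so both claims about it follow from Lemma~\ref{lem_lwe}.
\end{proof}


\section{The remaining case}\label{sec_remaining}

Our secure exchanges lack two features of the concrete protocols in
\cite[Sections~4 and~5]{mmr}.

First, Bob's choice depends on Alice's message, because he takes $b=a(y)$.  All
elements of $G$ commute, but for independent choices the key would almost always
contain $\infty$ in place of the hidden bit.  Alice's message can be published in
advance, so the exchange can be used in the manner of ElGamal.  It is not
non-interactive.  For obstacles to non-interactive key exchange from LWE with a
polynomial modulus, see \cite{gkrs}.

Second, the keys are not polynomials in one or two public matrices.  The public
matrices of Construction~\ref{con_words} do not commute with each other, and
Alice's key is not a word in them.

Theorems~\ref{main_simple} and~\ref{main_attack} do cover the concrete protocols,
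by Remark~\ref{rem_twosided}.  We have not decided the following question.

\begin{problem}
  Over growing semirings of index at least $2$, is there a secure linear key
  exchange in which the two keys are chosen independently, or one in which both
  are polynomials in polynomially many pairwise commuting public matrices?
\end{problem}


\section{Examples}\label{sec_examples}

\subsection{Index $1$}

The six-element simple semiring proposed in \cite[Section~5]{mmr} is additively
idempotent, so its depth is $0$.  The vector $\Phi(w)$ then consists of a constant
$1$ and the indicators of the single entries of $w$.  The attack tests membership
in the span of such vectors and never uses the degrees of the private
polynomials.

\subsection{A monoid that rounds}

The following monoid shows the mechanism of Section~\ref{sec_rounding} on a small
scale.  Let $M$ consist of $0$, $\kappa_0$, $\kappa_1$, $\infty$ and five elements
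$[z]$ with $z\in\Z_5$.  The element $0$ is neutral, the sums $[z]+[z']$ are
\[
  \begin{array}{c|ccccc}
    + & [0]&[1]&[2]&[3]&[4]\\ \hline
    {[0]}&\kappa_0&\kappa_0&\kappa_1&\kappa_1&\kappa_0\\
    {[1]}&\kappa_0&\kappa_1&\kappa_1&\kappa_0&\kappa_0\\
    {[2]}&\kappa_1&\kappa_1&\kappa_0&\kappa_0&\kappa_0\\
    {[3]}&\kappa_1&\kappa_0&\kappa_0&\kappa_0&\kappa_1\\
    {[4]}&\kappa_0&\kappa_0&\kappa_0&\kappa_1&\kappa_1
  \end{array}
\]
and all other sums of two nonzero elements are $\infty$.  This monoid has index
$3$ and depth $2$.  Let $\psi(w):=w_1+w_2$.  The vectors $([1],[0])$, $([0],[1])$
and $([0],[0])$ are all mapped to $\kappa_0$.  At the level of single entries,
$([1],[1])$ is the sum of the first two minus the third, yet it is mapped to
$\kappa_1$.  So Proposition~\ref{prop_span} fails here if only single atoms are
used.


\end{document}
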